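\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Leray}{\mathbb{P}}
\newcommand{\Dirac}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\angles}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lrad}{\Lambda_{\mathrm{rad}}}
\newcommand{\Lcoul}{\Lambda_{\mathrm{Coul}}}
\newcommand{\Lself}{\Lambda_{\mathrm{self}}}
\newcommand{\hm}{{\mathrm{hom}}}
\newcommand{\ih}{{\mathrm{inh}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Maxwell-Dirac]{A short proof of almost optimal local well-posedness for the Maxwell-Dirac system}
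\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Ancona, Foschi and Selberg that the 3D Maxwell-Dirac system in Lorenz gauge is locally well-posed at every Sobolev regularity above the scale invariant one. Kirchhoff's formula and a Fierz identity bound the quadrilinear self-interaction by $L^2$ norms of determinants of two Weyl spinors, evaluated at points joined by a light ray. Schur's test controls these norms with a logarithmic loss. No angular decomposition is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{A}

In this paper we give a new and much shorter proof that the Maxwell-Dirac system (M-D) on $\R^{1+3}$ is locally well-posed for spinor data in $H^s$, for every $s>0$. The result is due to D'Ancona, Foschi and Selberg \cite{DFS}, and we recover both of their main theorems in full. Apart from textbook analysis, the only facts we quote are the linear estimates in $X^{s,b}$ spaces.

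The difficulty is concentrated in the quadrilinear form $\int \square^{-1}J_\mu\cdot J^\mu$, which describes the interaction of two Dirac currents. Neither current is a null form. It was discovered in \cite{DFS} that the sum over $\mu$ nevertheless has strong cancellations, in the spirit of earlier work on the Maxwell-Klein-Gordon \cite{MS} and Dirac-Klein-Gordon \cite{DKG} systems. The form is studied there in Fourier space, and its symbol is bounded in terms of six angles. The estimate is then proved in a long sequence of cases, according to the relative sizes of these angles, five frequencies and six modulations. This requires angular decompositions on several scales and the anisotropic bilinear estimates of a companion paper \cite{Selberg}. We know of no other proof.

We instead leave $\square^{-1}$ in physical space, where its kernel is dominated by a positive measure $\kappa$ on the light cone. The two currents are then evaluated at different points, but this does not prevent us from rearranging their product by a Fierz identity. Every resulting term is a product of two $2\times2$ determinants, each containing one Weyl spinor from either current. By the Cauchy-Schwarz inequality, everything reduces to
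\begin{equation}\label{A:key}
  \iint \abs{\det(u(z-z'),v(z))}^2\,dz\,d\kappa(z')
  \lesssim \log(2R)\,\norm{u(0)}_{L^2}^2\norm{v(0)}_{L^2}^2,
\end{equation}
where $u,v$ are free Weyl waves and the frequencies of $u$ lie in a cube of side $R$. This is an integral of a square, and the Fourier transform of $\kappa$ is a rational function. The proof of \eqref{A:key} takes one page and treats all signs and frequency sizes at once.

Most of the ingredients have a history. The identity goes back to Fierz \cite{Fierz}, and Bournaveas and Candy \cite{BC} used it, together with Weyl components, to exhibit the null structure of the Thirring model, where both currents sit at the same point. Pairing spinors from different currents occurs in one of the cases in \cite[Section 8.1]{DFS}. The sign of the retarded interaction is exploited, for questions of long-time behavior, by Cho and Lee \cite{CL}. Our proof of \eqref{A:key} starts from the method of Klainerman and Machedon \cite{KM} (see also \cite{FK}), and it uses Lorentz invariance of the cone measure as in \cite{Foschi}. Localization to cubes is familiar from \cite{KT}. What appears to be new is the estimate \eqref{A:key} and the reduction of M-D to it.

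Let us now describe the system, with the conventions of \cite{DFS}. We use the metric $\mathrm{diag}(-1,1,1,1)$ and the summation convention, with $\mu=0,\dots,3$ and $j=1,2,3$. Thus $\square=-\partial_t^2+\Delta$. In terms of the Pauli matrices $\sigma^j$, put
\[
  \alpha^0=I,\qquad
  \alpha^j=\begin{pmatrix}0&\sigma^j\\ \sigma^j&0\end{pmatrix},\qquad
  \beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
  \Dirac=-i\alpha^\mu\partial_\mu .
\]
For $\psi,\phi\in\C^4$ let $J^\mu(\psi,\phi)=\ip{\alpha^\mu\psi}{\phi}$, the inner product being linear in its first argument, and let $\mathbf J=(J^1,J^2,J^3)$. When the arguments are omitted, both equal $\psi$. M-D couples Maxwell's equations
\begin{equation}\label{A:Max}
  \nabla\cdot\mathbf E=J^0,\quad \nabla\cdot\mathbf B=0,\quad
  \partial_t\mathbf B+\nabla\times\mathbf E=0,\quad
  \nabla\times\mathbf B-\partial_t\mathbf E=\mathbf J
\end{equation}
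to the Dirac equation with mass $m\ge0$, through a real potential $(A_0,\mathbf A)$ with
\begin{equation}\label{A:pot}
  \mathbf E=\nabla A_0-\partial_t\mathbf A,\qquad \mathbf B=\nabla\times\mathbf A .
\end{equation}
In Lorenz gauge the system reads
\[
  (\Dirac+m\beta)\psi=A_\mu\alpha^\mu\psi,\qquad
  \square A_\mu=-J_\mu,\qquad \partial^\mu A_\mu=0 .
\]
The data $(\psi_0,\mathbf E_0,\mathbf B_0)$ are subject to
\begin{equation}\label{A:con}
  \nabla\cdot\mathbf E_0=\abs{\psi_0}^2,\qquad \nabla\cdot\mathbf B_0=0,
\end{equation}
and the data $(a_\mu,\dot a_\mu)$ for $(A_\mu,\partial_tA_\mu)$ are required to satisfy
\begin{equation}\label{A:data}
  a_0=\dot a_0=0,\qquad \nabla\cdot\mathbf a=0,\qquad
  \nabla\times\mathbf a=\mathbf B_0,\qquad \dot{\mathbf a}=-\mathbf E_0 .
\end{equation}
Write $A_\mu=A_\mu^\hm+A_\mu^\ih$. Here $A_\mu^\hm$ is the free wave with these data, $A_\mu^\ih=-\square^{-1}J_\mu$, and $\square^{-1}$ solves the wave equation with zero data at $t=0$. Eliminating $A_\mu^\ih$ leaves
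\begin{equation}\label{A:NLD}
  \Dirac\psi=\mathcal M(\psi):=-m\beta\psi+A_\mu^\hm\alpha^\mu\psi-\mathcal N(\psi,\psi,\psi),
\end{equation}
where $\mathcal N(\psi_1,\psi_2,\psi_3)=\bigl(\square^{-1}J_\mu(\psi_1,\psi_2)\bigr)\alpha^\mu\psi_3$. As in \cite{DFS}, $\mathcal N$ is defined for rough spinors by continuous extension; see Section \ref{C}.

\begin{definition}
Let $D=-i\nabla$ and $\Pi_\pm=\frac12(I\pm\alpha\cdot D/\abs D)$. With $\widetilde u$ denoting the space-time Fourier transform, the spaces $X_\pm^{s,b}$ and $X^{s,b}$ have the norms
\[
  \norm{u}_{X_\pm^{s,b}}=\norm{\angles\xi^s\angles{\tau\pm\abs\xi}^b\,\widetilde u}_{L^2},\qquad
  \norm{\psi}_{X^{s,b}}^2=\sum_\pm\norm{\Pi_\pm\psi}_{X_\pm^{s,b}}^2 .
\]
Their restrictions to $S_T=(-T,T)\times\R^3$ are denoted by $X_\pm^{s,b}(S_T)$ and $X^{s,b}(S_T)$.
\end{definition}

The scale invariant regularity corresponds to $s=0$ in the following statement, which is \cite[Theorem 1.1]{DFS}.

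\begin{theorem}\label{A:Thm1}
Let $s>0$ and $0<\varepsilon\le\min(s,1)/30$. Suppose that $\psi_0\in H^s(\R^3;\C^4)$ and $\mathbf E_0,\mathbf B_0\in H^{s-1/2}(\R^3;\R^3)$ satisfy \eqref{A:con}, and let $\mathcal I_0$ be the sum of their norms.

\smallskip
\emph{(a)} The conditions \eqref{A:data} have a real solution with $\mathbf a\in\abs D^{-1}H^{s-1/2}$ and $\dot{\mathbf a}\in H^{s-1/2}$.

\smallskip
\emph{(b)} For the corresponding $A_\mu^\hm$, equation \eqref{A:NLD} has a solution $\psi\in C([-T,T];H^s)$ with $\psi(0)=\psi_0$, where $T\in(0,1]$ is a continuous function of $\mathcal I_0$.

\smallskip
\emph{(c)} We have $\Pi_\pm\psi\in X_\pm^{s,1/2+\varepsilon}(S_T)$, and $\psi$ is the only solution with this property.
\end{theorem}

Before \cite{DFS}, local solutions had been constructed by Gross \cite{Gross} for smooth data and by Bournaveas \cite{Bournaveas} for $s>1/2$; for $s=1/2$ see Masmoudi and Nakanishi \cite{MN1,MN2}. Global results include \cite{Georgiev,HIS} for small localized data, \cite{DS} in two space dimensions, and \cite{GO} for small critical data in dimensions four and higher. We say nothing about the endpoint $s=0$. Nor do we reprove the intermediate dyadic estimate \cite[Theorem 3.1]{DFS}, whose role is taken by Theorem \ref{C:Thm2} below.

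The second result, \cite[Theorem 1.2]{DFS}, says that the fields keep their initial regularity. It will follow from an estimate already needed for Theorem \ref{A:Thm1}.

\begin{theorem}\label{A:Thm2}
Let $\psi$ be the solution in Theorem \ref{A:Thm1}. Then \eqref{A:Max} has exactly one solution $(\mathbf E,\mathbf B)\in C([-T,T];H^{s-1/2})$ with data $(\mathbf E_0,\mathbf B_0)$. Furthermore, $A_\mu^\ih\in C([-T,T];H^{s-1/2})$, and the Lorenz condition holds.
\end{theorem}

\section{Notation}\label{B}

\subsection{Constants}
We fix $s$ and $\varepsilon$ as in Theorem \ref{A:Thm1} and set
\[
  b=\tfrac12+\varepsilon,\qquad b'=\tfrac12-2\varepsilon>\tfrac13 .
\]
Constants implicit in $\lesssim$ and $\sim$ may depend on $s,\varepsilon,m$. The sign $\simeq$ means equality up to a fixed numerical factor. An unlabeled norm is an $L^2$ norm.

\subsection{Frequencies and multipliers}
Points of space-time are written $z=(t,x)$ and their frequencies $X=(\tau,\xi)$, with $z\cdot X=t\tau+x\cdot\xi$. The Minkowski product of $X$ and $X'$ is $[X,X']=-\tau\tau'+\xi\cdot\xi'$. A hat denotes the Fourier transform in $x$.

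For $A\subset\R^3$, let $\Proj_A$ be the multiplier whose symbol is the indicator function $1_A(\xi)$. We say that $\phi$ has \emph{spectrum in} $A$ if $\Proj_A\phi=\phi$. We use the dyadic shells $\mathcal A_1=\{\abs\xi<2\}$ and $\mathcal A_N=\{N\le\abs\xi<2N\}$ for $N=2,4,\dots$. The projection onto divergence-free vector fields is $\Leray=I-\nabla\Delta^{-1}\nabla\cdot{}$.

\subsection{Linear estimates}
Let $U(t)=e^{-it\alpha\cdot D}=\sum_\pm e^{\mp it\abs D}\Pi_\pm$, so that $\norm{\psi}_{X^{s,b}}\simeq\norm{U(-t)\psi}_{H^b_tH^s_x}$. Fourier inversion in $t$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{B:tr}
  \psi(t)=\int e^{i\lambda t}U(t)f_\lambda\,d\lambda,\qquad
  \int\norm{f_\lambda}_{H^r}\,d\lambda\lesssim\norm{\psi}_{X^{r,b}}\qquad(r\in\R),
\end{equation}
and the $f_\lambda$ inherit the spectrum of $\psi$. The same is true for $X_\pm^{r,b}$, with $e^{\mp it\abs D}$ in place of $U(t)$. In particular, $X^{r,b}\subset C(\R;H^r)$.

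We quote two standard facts; see \cite{GTV} and \cite[Section 2.6]{Tao}. First, for $0<T\le1$ the problem $\Dirac\psi=F$, $\psi(0)=f$ has a unique solution satisfying
\begin{equation}\label{B:en}
  \norm{\psi}_{X^{s,b}(S_T)}\lesssim\norm{f}_{H^s}+\norm{F}_{X^{s,b-1}(S_T)} .
\end{equation}
Second, for any time interval $I$ of length at most $2$,
\begin{equation}\label{B:cut}
  \norm{1_IF}_{X^{s,c'}}\le C_{c,c'}\abs I^{c-c'}\norm{F}_{X^{s,c}}\qquad(-\tfrac12<c'\le c<\tfrac12).
\end{equation}
The sharp cut-off is allowed here because $1_I$ is a uniformly bounded multiplier on $H^c(\R)$ for $\abs c<1/2$.

\section{Main estimates, duality and iteration}\label{C}

\subsection{The homogeneous potential}
Part (a) of Theorem \ref{A:Thm1} holds with
\[
  \mathbf a=(-\Delta)^{-1}\nabla\times\mathbf B_0,\qquad \dot{\mathbf a}=-\mathbf E_0 .
\]
By \eqref{A:con} we have $\mathbf E_0=\Leray\mathbf E_0+\nabla\Delta^{-1}\abs{\psi_0}^2$. Hence $A_0^\hm=0$ and
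\begin{equation}\label{C:hom}
  \mathbf A^\hm(t)=\sum_\pm e^{\mp it\abs D}\mathbf a_\pm-\mathbf G(t)*\abs{\psi_0}^2,
  \qquad \mathbf a_\pm=\tfrac12\bigl(\mathbf a\mp i\abs D^{-1}\Leray\mathbf E_0\bigr),
\end{equation}
where $\mathbf G(t)$ is the kernel of $\abs D^{-1}\sin(t\abs D)\nabla\Delta^{-1}$. Note that $\Leray\mathbf a_\pm=\mathbf a_\pm$.

The operator $\abs D^{-1}\sin(t\abs D)$ is $t$ times the mean over spheres of radius $\abs t$. By Newton's theorem it maps $1/\abs x$ to $t/\max(\abs x,\abs t)$. Therefore
\begin{equation}\label{C:G}
  \mathbf G(t,x)=\frac{tx}{4\pi\abs x^3}1_{\abs x>\abs t},\qquad
  \norm{\mathbf G(t)}_{L^\infty}\lesssim\abs t^{-1},\qquad \norm{\mathbf G(t)}\lesssim\abs t^{1/2}.
\end{equation}

\subsection{Three multilinear forms}
Testing the last two terms of \eqref{A:NLD} against a spinor $\phi$ leads to
\begin{align*}
  \Lrad(\mathbf g,\psi,\phi)&=\int_{\R^{1+3}}\bigl(e^{\mp it\abs D}\Leray\mathbf g\bigr)\cdot\mathbf J(\psi,\phi)\,dz,\\
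  \Lcoul(f_1,f_2,\psi,\phi)&=\int_{S_1}\bigl(\mathbf G(t)*\ip{f_1}{f_2}\bigr)\cdot\mathbf J(\psi,\phi)\,dz,\\
  \Lself(\psi_1,\psi_2,\psi,\phi)&=\int_{S_1}\bigl(\square^{-1}J_\mu(\psi_1,\psi_2)\bigr)J^\mu(\psi,\phi)\,dz .
\end{align*}
We write any one of these as $\Lambda(\phi_1,\dots,\phi_k)$, where $k=3$ or $4$. The arguments are of three types: vector fields $\mathbf g(x)$, spinors $f(x)$, and spinors $\psi(t,x)$. We measure them by
\[
  \norm{\mathbf g}_{(r)}=\norm{\abs D\mathbf g}_{H^{r-1/2}},\qquad
  \norm{f}_{(r)}=\norm f_{H^r},\qquad
  \norm{\psi}_{(r)}=\norm\psi_{X^{r,b}} .
\]
For instance, $\norm{\mathbf a_\pm}_{(s)}\lesssim\mathcal I_0$.

\begin{theorem}\label{C:Thm1}
Let one of $s_1,\dots,s_k$ be $-s$ and let the others be $s$. For each of the three forms, and for all arguments with bounded spectrum,
\[
  \abs{\Lambda(\phi_1,\dots,\phi_k)}\lesssim\norm{\phi_k}_{X^{s_k,b'}}\prod_{j<k}\norm{\phi_j}_{(s_j)} .
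\]
\end{theorem}

In Section \ref{G} we deduce this from the following localized version.

\begin{theorem}\label{C:Thm2}
Let $R$ be the third largest of the dyadic numbers $N_1,\dots,N_k$. Suppose that each $\phi_j$ has spectrum in $\mathcal A_{N_j}\cap Q_j$, where $Q_j$ is a cube of side $R$. Then
\begin{align}
  \label{C:log}
  \abs{\Lambda(\phi_1,\dots,\phi_k)}&\lesssim\log(2R)\,\norm{\phi_k}_{X^{0,b}}\prod_{j<k}\norm{\phi_j}_{(0)},\\
  \label{C:crude}
  \abs{\Lambda(\phi_1,\dots,\phi_k)}&\lesssim R^3\,\norm{\phi_k}\prod_{j<k}\norm{\phi_j}_{(0)} .
\end{align}
\end{theorem}

The bound \eqref{C:crude} is elementary. Each form is the integral of a potential against $J(\phi_{k-1},\phi_k)$, so it suffices to bound the potential in $L^\infty$. By the Cauchy-Schwarz and Bernstein inequalities and \eqref{C:G}, we have on $S_1$ (and everywhere, in the first case)
\begin{align}
  \notag
  \abs{e^{\mp it\abs D}\Leray\mathbf g}
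  &\lesssim\norm{\mathbf g}_{(0)}\Bigl(\int_{Q_1}\frac{\angles\xi}{\abs\xi^2}\,d\xi\Bigr)^{1/2}
  \lesssim R^{3/2}\norm{\mathbf g}_{(0)},\\
  \label{C:Coul}
  \abs{\mathbf G(t)*\ip{f_1}{f_2}}
  &\lesssim\norm{f_1}_{L^\infty}\norm{f_2}\lesssim R^{3/2}\norm{f_1}\norm{f_2},\\
  \notag
  \abs{\square^{-1}J_\mu(\psi_1,\psi_2)}
  &\lesssim\norm{\psi_1}_{L^\infty}\norm{\psi_2}_{L^\infty}\lesssim R^3\norm{\psi_1}_{(0)}\norm{\psi_2}_{(0)} .
\end{align}
The last line uses Kirchhoff's formula
\begin{equation}\label{C:Kir}
  \square^{-1}F(t,x)=-\frac1{4\pi}\int_{\abs y<\abs t}F\bigl(t-\sgn(t)\abs y,\,x-y\bigr)\,\frac{dy}{\abs y}.
\end{equation}
We prove \eqref{C:log} in Section \ref{F} for $\Lself$ and $\Lcoul$, and in Section \ref{H} for $\Lrad$.

\subsection{Proof of Theorem \ref{A:Thm1}, given Theorem \ref{C:Thm1}}
Take $s_k=-s$. By duality and \eqref{C:hom},
\begin{align}
  \label{C:1}
  \norm{A^\hm_\mu\alpha^\mu\psi}_{X^{s,-b'}(S_1)}&\lesssim(\mathcal I_0+\mathcal I_0^2)\norm\psi_{X^{s,b}},\\
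  \label{C:2}
  \norm{\mathcal N(\psi_1,\psi_2,\psi_3)}_{X^{s,-b'}(S_1)}&\lesssim\prod_{j=1}^3\norm{\psi_j}_{X^{s,b}},
\end{align}
at first when the spinors and the data have bounded spectrum. On $S_1$, the right side of \eqref{C:hom} depends continuously on $(\mathbf a_\pm,\psi_0)$ in $L^\infty_t(L^2_x+L^\infty_x)$. So \eqref{C:1} holds in general, for the pointwise product.

By \eqref{C:2}, $\mathcal N$ has a unique continuous extension to $X^{s,b}$, namely the limit of $\mathcal N(\psi_1^n,\psi_2^n,\psi_3^n)$, where $\psi^n=\Proj_{\{\abs\xi\le n\}}\psi$. This description and \eqref{C:Kir} show that the restriction of $\mathcal N$ to $S_T$ depends only on the restrictions of its arguments to $S_T$. The mass term is bounded in $L^2_tH^s_x\subset X^{s,-b'}$. Thus, for $0<T\le1$,
\begin{equation}\label{C:Lip}
  \norm{\mathcal M(\psi)-\mathcal M(\psi')}_{X^{s,-b'}(S_T)}
  \lesssim(1+\mathcal I_0+\rho)^2\norm{\psi-\psi'}_{X^{s,b}(S_T)}
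\end{equation}
whenever $\psi,\psi'$ have norm at most $\rho$ in $X^{s,b}(S_T)$.

Since $-b'=b-1+\varepsilon$, passing from $X^{s,-b'}(S_T)$ to $X^{s,b-1}(S_T)$ gains a factor $T^\varepsilon$, by \eqref{B:cut}. In view of \eqref{B:en} and \eqref{C:Lip}, the Duhamel map of \eqref{A:NLD} is a contraction on a ball of radius $C(1+\mathcal I_0)$ in $X^{s,b}(S_T)$ if
\[
  T=c\,(1+\mathcal I_0)^{-2/\varepsilon}
\]
with $c$ small. This proves (b) and the regularity in (c).

For uniqueness, let $\psi,\psi'\in X^{s,b}(S_T)$ be solutions that agree for $\abs t\le T_0$, where $0\le T_0<T$. Put $T_1=\min(T_0+\delta,T)$. On $S_{T_1}$, the difference $\mathcal M(\psi)-\mathcal M(\psi')$ is supported in two time intervals of length at most $\delta$. So \eqref{B:en}, \eqref{B:cut} and \eqref{C:Lip} give
\[
  \norm{\psi-\psi'}_{X^{s,b}(S_{T_1})}\le C\delta^\varepsilon\norm{\psi-\psi'}_{X^{s,b}(S_{T_1})},
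\]
with $C$ independent of $T_0$ and $\delta$. Choosing $C\delta^\varepsilon<1$, we get from $T_0=0$ to $T$ in finitely many steps. \qed

\section{The null structure as a Fierz identity}\label{D}

For $u,v\in\C^2$ write $u\wedge v=\det(u,v)$, and put $\sigma^0=-\sigma_0=I$.

\begin{lemma}\label{D:Lemma1}
For $u_1,\dots,u_4\in\C^2$,
\begin{equation}\label{D:Fierz}
  \ip{\sigma^\mu u_1}{u_2}\ip{\sigma_\mu u_3}{u_4}=-2\,(u_1\wedge u_3)\,\overline{(u_2\wedge u_4)} .
\end{equation}
If $e,e'\in\mathbb S^2$, $(\sigma\cdot e)u=u$ and $(\sigma\cdot e')v=v$, then
\begin{equation}\label{D:angle}
  \abs{u\wedge v}^2=\tfrac12(1-e\cdot e')\abs u^2\abs v^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Pauli matrices satisfy $\sum_j\sigma^j\otimes\sigma^j=2S-I$, where $S$ exchanges the factors of $\C^2\otimes\C^2$. The left side of \eqref{D:Fierz} is therefore
\[
  2\ip{u_3}{u_2}\ip{u_1}{u_4}-2\ip{u_1}{u_2}\ip{u_3}{u_4},
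\]
and \eqref{D:Fierz} is the product rule for determinants. For \eqref{D:angle}, note that $\sigma^j(\sigma\cdot e)+(\sigma\cdot e)\sigma^j=2e^jI$ gives $\ip{\sigma^ju}{u}=e^j\abs u^2$, and similarly for $v$. Now take $u_1=u_2=u$ and $u_3=u_4=v$.
\end{proof}

Given $\psi=(\psi',\psi'')\in\C^2\times\C^2$, define its \emph{Weyl components} by
\[
  u=\frac{\psi'+\psi''}{\sqrt2},\qquad w=\sigma^2\,\overline v,\quad\text{where}\quad v=\frac{\psi'-\psi''}{\sqrt2}.
\]
Then $\abs u^2+\abs w^2=\abs\psi^2$, and in the variables $(u,v)$ the matrix $\alpha^j$ becomes $\mathrm{diag}(\sigma^j,-\sigma^j)$. The relation $\sigma^2\sigma^j\sigma^2=-\overline{\sigma^j}$ now has two consequences. First,
\begin{equation}\label{D:current}
  J^\mu(\psi_1,\psi_2)=\ip{\sigma^\mu u_1}{u_2}+\ip{\sigma^\mu w_2}{w_1}.
\end{equation}
Second, if $\Dirac\psi=0$, then $u$ and $w$ solve the same Weyl equation
\begin{equation}\label{D:Weyl}
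  (\partial_t+\sigma\cdot\nabla)u=0 .
\end{equation}
If $\psi$ has spectrum in $Q$, then $u$ and $w$ have spectrum in $Q$ and $-Q$, respectively.

\begin{lemma}\label{D:Lemma2}
Let $\psi_1,\dots,\psi_4\in\C^4$, and let $W_{ij}$ be the sum of $\abs{p\wedge q}$ over $p\in\{u_i,w_i\}$ and $q\in\{u_j,w_j\}$. Then
\[
  \abs{J_\mu(\psi_1,\psi_2)J^\mu(\psi_3,\psi_4)}\le2\,(W_{13}W_{24}+W_{14}W_{23}).
\]
\end{lemma}

\begin{proof}
Expand both currents by \eqref{D:current}, and apply \eqref{D:Fierz} to each of the four terms.
\end{proof}

\section{A bilinear estimate at null separation}\label{E}

Define a finite positive measure $\kappa$ on the light cone by
\[
  \int h\,d\kappa=\sum_\pm\int_{\R^3}h(\pm\abs y,y)\,\frac{e^{-\abs y}}{\abs y}\,dy .
\]
The Fourier transform of the Yukawa potential $e^{-c\abs y}/\abs y$ is $4\pi/(\abs\xi^2+c^2)$ whenever $\operatorname{Re}c>0$. Hence $\widetilde\kappa(\tau,\xi)=\sum_\pm4\pi/(\abs\xi^2+(1\pm i\tau)^2)$. Taking the real parts of the denominators, we find
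\begin{equation}\label{E:kernel}
  \abs{\widetilde\kappa(X)}\le\frac{8\pi}{1+[X,X]}\qquad\text{if }[X,X]\ge0 .
\end{equation}

The next theorem is the heart of the paper.

\begin{theorem}\label{E:Thm}
Let $u,v$ be solutions of \eqref{D:Weyl} with $L^2$ data of bounded spectrum. If $u$ has spectrum in a cube $Q$ of side $R\ge1$, then
\begin{equation}\label{E:main}
  \iint\abs{u(z-z')\wedge v(z)}^2\,dz\,d\kappa(z')\lesssim\log(2R)\,\norm{u(0)}^2\norm{v(0)}^2 .
\end{equation}
\end{theorem}

We first describe the measures that occur. Let $d\nu(X)=\delta([X,X])\,dX$, which is $d\xi/(2\abs\xi)$ on either half of the null cone. For $P\in\R^{1+3}$ with $[P,P]\ne0$, let
\[
  d\mu_P(X)=\delta([X,X])\,\delta([P-X,P-X])\,dX .
\]
On its support, $X$ and $Y=P-X$ are null vectors with $[X,Y]=\frac12[P,P]\ne0$. They are therefore linearly independent, so the product of delta functions is well defined. The pairs with $[X,Y]=0$ form a $\nu\otimes\nu$-null set, and hence
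\begin{equation}\label{E:dis}
  d\nu(X)\,d\nu(Y)=d\mu_P(X)\,dP\qquad(P=X+Y).
\end{equation}

The following lemma expresses a fact familiar from scattering theory: two-particle phase space is uniform in the squared momentum transfer.

\begin{lemma}\label{E:Lemma}
Let $X$ lie in the support of $\mu_P$, and put $\gamma=\frac12[P,P]$. For every Borel function $h\ge0$,
\[
  \int h\bigl([X-X',X-X']\bigr)\,d\mu_P(X')\le\frac{\pi}{4\abs\gamma}\int_\R h(q)\,dq .
\]
\end{lemma}

\begin{proof}
Let $Y=P-X$, so that $[X,Y]=\gamma$. The Minkowski-orthogonal complement of $X$ and $Y$ is a Euclidean plane. Write $X'=\theta X+\lambda Y+X_\perp$, with $X_\perp$ in this plane. The Gram determinant of $X,Y$ is $-\gamma^2$, so $dX'=\abs\gamma\,d\theta\,d\lambda\,dX_\perp$. Moreover,
\begin{align*}
  [X',X']&=2\gamma\theta\lambda+\abs{X_\perp}^2,\\
  [P-X',P-X']&=[X',X']+2\gamma(1-\theta-\lambda),\\
  [X-X',X-X']&=[X',X']-2\gamma\lambda .
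\end{align*}
Integrating first in $\theta$, we see that the integral in the lemma equals
\[
  \frac12\iint h(-2\gamma\lambda)\,\delta\bigl(2\gamma\lambda(1-\lambda)+\abs{X_\perp}^2\bigr)\,dX_\perp\,d\lambda .
\]
Finally, $\int_{\R^2}\delta(c+\abs{X_\perp}^2)\,dX_\perp$ is $\pi$ for $c<0$ and $0$ for $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E:Thm}]
After splitting $u$ and $v$ into half-waves, we may write
\[
  u(z)=\int e^{iz\cdot X}F_1(X)\,d\nu(X),\qquad v(z)=\int e^{iz\cdot Y}F_2(Y)\,d\nu(Y).
\]
Here each $F_j$ is supported in one half of the cone, not necessarily the same one. In particular, $F_1$ vanishes outside the part $\Sigma$ of one half-cone that lies above $Q$. Set $g_j(\tau,\xi)=\abs\xi^{-1/2}\abs{F_j(\tau,\xi)}$. Then
\[
  \int g_1^2\,d\nu\simeq\norm{u(0)}^2,\qquad \int g_2^2\,d\nu\simeq\norm{v(0)}^2 .
\]
The Weyl equation says that $(\sigma\cdot e)F_j(\tau,\xi)=F_j(\tau,\xi)$ for $e=-\xi/\tau$. For null vectors we have $[X,X']=-\tau\tau'(1-e\cdot e')$. So \eqref{D:angle} becomes
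\begin{equation}\label{E:null}
  \abs{F_1(X)\wedge F_2(Y)}^2=\tfrac12\abs{[X,Y]}\,g_1(X)^2g_2(Y)^2 .
\end{equation}

Let $H_P(X)=F_1(X)\wedge F_2(P-X)$. By \eqref{E:dis},
\[
  u(z-z')\wedge v(z)=\int e^{iz\cdot P}\Bigl(\int e^{-iz'\cdot X}H_P(X)\,d\mu_P(X)\Bigr)dP .
\]
Apply Plancherel's theorem in $z$, expand the square, and integrate in $z'$. Up to a numerical factor, the left side of \eqref{E:main} is
\begin{equation}\label{E:TT}
  \int\Bigl(\iint\widetilde\kappa(X-X')\,H_P(X)\overline{H_P(X')}\,d\mu_P(X)\,d\mu_P(X')\Bigr)dP .
\end{equation}
For $X,X'\in\Sigma$,
\[
  [X-X',X-X']=\abs{\xi-\xi'}^2-(\abs\xi-\abs{\xi'})^2\in[0,3R^2].
\]
Thus \eqref{E:kernel} and Lemma \ref{E:Lemma} give, for $X\in\Sigma$ in the support of $\mu_P$,
\[
  \int_\Sigma\abs{\widetilde\kappa(X-X')}\,d\mu_P(X')
  \lesssim\frac1{\abs\gamma}\int_0^{3R^2}\frac{dq}{1+q}\lesssim\frac{\log(2R)}{\abs\gamma}.
\]
The kernel is symmetric. By Schur's test and \eqref{E:dis}, the expression \eqref{E:TT} is at most a constant times
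\[
  \log(2R)\iint\frac{\abs{H_P(X)}^2}{\abs\gamma}\,d\mu_P(X)\,dP
  =\log(2R)\iint\frac{\abs{F_1(X)\wedge F_2(Y)}^2}{\abs{[X,Y]}}\,d\nu(X)\,d\nu(Y).
\]
The denominator cancels exactly against \eqref{E:null}, and \eqref{E:main} follows.
\end{proof}

\section{Proof of the localized quadrilinear estimates}\label{F}

\subsection{The self-interaction}
By Kirchhoff's formula \eqref{C:Kir},
\[
  \abs{\Lself(\psi_1,\dots,\psi_4)}\lesssim
  \iint\abs{J_\mu(\psi_1,\psi_2)(z-z')\,J^\mu(\psi_3,\psi_4)(z)}\,dz\,d\kappa(z'),
\]
with the sum over $\mu$ inside the absolute value. Insert the representation \eqref{B:tr} for each $\psi_j$ and use the triangle inequality. The scalar factors $e^{i\lambda t}$ disappear. So it suffices to bound the right side by $\log(2R)\prod_j\norm{\psi_j(0)}$ when the $\psi_j$ are free waves with spectra in cubes of side $R$.

Apply Lemma \ref{D:Lemma2} to the four vectors
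\[
  \psi_1(z-z'),\qquad\psi_2(z-z'),\qquad\psi_3(z),\qquad\psi_4(z).
\]
For $i\in\{1,2\}$ and $j\in\{3,4\}$, Theorem \ref{E:Thm} gives
\[
  \iint W_{ij}^2\,dz\,d\kappa(z')\lesssim\log(2R)\,\norm{\psi_i(0)}^2\norm{\psi_j(0)}^2 .
\]
The Cauchy-Schwarz inequality now proves \eqref{C:log} for $\Lself$.

\subsection{The Coulomb term}
Here no cancellation is needed. By \eqref{C:G} and \eqref{C:Coul},
\[
  \norm{\mathbf G(t)*\ip{f_1}{f_2}}_{L^\infty}\lesssim\min\bigl(\abs t^{-1},R^{3/2}\bigr)\norm{f_1}\norm{f_2}\qquad(\abs t\le1).
\]
The integral of this minimum over $\abs t\le1$ is $O(\log(2R))$. Placing the other two arguments in $L^\infty_tL^2_x$, we obtain \eqref{C:log} for $\Lcoul$.

\section{Summation}\label{G}

We now deduce Theorem \ref{C:Thm1} from Theorem \ref{C:Thm2}, for all three forms at once.

\subsection{Lowering the time regularity}
Under the hypotheses of Theorem \ref{C:Thm2}, write $\phi_k=\phi'+\phi''$, where $\Pi_\pm\phi'$ is the part of $\Pi_\pm\phi_k$ with $\angles{\tau\pm\abs\xi}\le R^9$. Since $b-b'=3\varepsilon$ and $9b'>3$,
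\[
  \norm{\phi'}_{X^{0,b}}\le R^{27\varepsilon}\norm{\phi_k}_{X^{0,b'}},\qquad
  \norm{\phi''}\lesssim R^{-3}\norm{\phi_k}_{X^{0,b'}} .
\]
Using \eqref{C:log} for $\phi'$ and \eqref{C:crude} for $\phi''$, we get
\begin{equation}\label{G:1}
  \abs{\Lambda(\phi_1,\dots,\phi_k)}\lesssim R^{28\varepsilon}\norm{\phi_k}_{X^{0,b'}}\prod_{j<k}\norm{\phi_j}_{(0)} .
\end{equation}

\subsection{Summing the cubes}
Suppose only that $\phi_j$ has spectrum in $\mathcal A_{N_j}$, and let $N_i\ge N_l\ge R$ be the three largest of the $N_j$. Each form is invariant under spatial translations. It therefore vanishes unless the spectra contain frequencies with $\xi_1\pm\xi_2\pm\dots\pm\xi_k=0$, for signs determined by the form. This forces $\abs{\xi_i\pm\xi_l}\le4R$, and in particular $N_i\sim N_l$.

Split every argument according to a grid of cubes of side $R$. The arguments other than $\phi_i,\phi_l$ have $O(1)$ pieces. Each piece of $\phi_i$ interacts with $O(1)$ pieces of $\phi_l$, and conversely. Since the pieces are orthogonal in all our norms, the Cauchy-Schwarz inequality shows that \eqref{G:1} remains true without the restriction to cubes.

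\subsection{Summing the shells}
For general arguments, let $c_j(N)$ be the norm of $\Proj_{\mathcal A_N}\phi_j$ in the space specified for $\phi_j$ in Theorem \ref{C:Thm1}. The square of the norm of $\phi_j$ is then $\sum_Nc_j(N)^2$. Only one of the $s_j$ is negative, so
\[
  \prod_jN_j^{-s_j}\le N_i^sN_l^{-s}R^{-s}\lesssim R^{-s}\le R^{-30\varepsilon}.
\]
It follows that
\[
  \abs{\Lambda(\phi_1,\dots,\phi_k)}\lesssim\sum_{N_i\sim N_l}R^{-2\varepsilon}\prod_jc_j(N_j),
\]
where the sum runs over all dyadic $k$-tuples whose two largest entries are comparable. Fix which indices are $i$ and $l$. The sum over $N_i\sim N_l$ is bounded by the Cauchy-Schwarz inequality. The remaining one or two dyadic numbers have maximum $R$, and their sum converges because of the factor $R^{-2\varepsilon}$. This proves Theorem \ref{C:Thm1}. \qed

\section{Proof of the localized trilinear estimate}\label{H}

It remains to prove \eqref{C:log} for $\Lrad$. This follows the usual pattern for bilinear null forms, as in \cite{DKG} and \cite[Section 11]{DFS}. Because the potential is an exact free wave, one symbol bound and one product estimate suffice.

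\begin{lemma}\label{H:Lemma1}
Let $\xi_0,\xi_1$ and $\xi_2=\xi_0+\xi_1$ be nonzero. For any signs, put $r_j=\pm_j\abs{\xi_j}$ and $e_j=\xi_j/r_j$. Suppose that $a\in\C^3$ satisfies $a\cdot\xi_0=0$, and that $p_1,p_2\in\C^4$ satisfy $(\alpha\cdot e_j)p_j=p_j$. Then
\[
  \abs{\ip{(\alpha\cdot a)p_1}{p_2}}\lesssim
  \Bigl(\frac{\abs{r_0+r_1-r_2}}{\min_j\abs{\xi_j}}\Bigr)^{1/2}\abs a\abs{p_1}\abs{p_2}.
\]
\end{lemma}

\begin{proof}
Since $\alpha\cdot a$ anticommutes with $\alpha\cdot e_0$,
\[
  2\ip{(\alpha\cdot a)p_1}{p_2}
  =\bigl\langle\bigl[(\alpha\cdot a)\,\alpha\cdot(e_1-e_0)+\alpha\cdot(e_2-e_0)\,(\alpha\cdot a)\bigr]p_1,\,p_2\bigr\rangle .
\]
So we only need to bound the distances between the $e_j$. Let $(c_0,c_1,c_2)=(r_0,r_1,-r_2)$. Then $\sum_jc_je_j=0$, and for each $l$ we have
\[
  r_0+r_1-r_2=\sum_jc_j(1-e_j\cdot e_l)=\frac12\sum_{j\ne l}c_j\abs{e_j-e_l}^2 .
\]
Choose $l$ so that the other two $c_j$ have the same sign. This bounds two of the three distances, and the triangle inequality bounds the third.
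\end{proof}

The next estimate is well known \cite{KT,FK}; we include its proof.

\begin{lemma}\label{H:Lemma2}
Let $f,g\in L^2(\R^3)$ have spectra in cubes of side $R$, and let $f$ also have spectrum in $\mathcal A_N$, where $N\ge R\ge2$. For any signs,
\[
  \norm{e^{\mp_0it\abs D}f\cdot e^{\mp_1it\abs D}g}\lesssim(RN)^{1/2}\norm f\norm g .
\]
\end{lemma}

\begin{proof}
After splitting into $O(1)$ pieces, we may assume that the two spectra have diameter at most $N/10$. Choose points $\xi_*,\eta_*$ in them. Conjugating the second factor reflects its spectrum and changes the sign $\mp_1$, but it leaves the norm of the product unchanged. So we may assume $\xi_*\cdot\eta_*\ge0$. Then $\abs{\xi_*+\eta_*}\ge\max(N,\abs{\eta_*})$, and therefore $\abs\eta\le2\abs{\xi+\eta}$ for all $\xi,\eta$ in the respective spectra.

By Plancherel's theorem and the Cauchy-Schwarz inequality, it is enough to show that
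\[
  \int\delta\bigl(\tau\pm_0\abs\xi\pm_1\abs{\zeta-\xi}\bigr)\,d\xi\lesssim RN
\]
for almost every $(\tau,\zeta)$, where $\xi$ and $\zeta-\xi$ are restricted to the spectra. Use as coordinates $r=\abs\xi$, $r'=\abs{\zeta-\xi}$ and the angle $\varphi$ around $\zeta$, so that $d\xi=\abs\zeta^{-1}rr'\,dr\,dr'\,d\varphi$. The delta function removes the integral in $r'$. We have $r'\le2\abs\zeta$ and $r\le2N$, and $r$ ranges over an interval of length $O(R)$. The bound follows.
\end{proof}

Now consider $\Lrad(\mathbf g,\psi_1,\psi_2)$, where the three arguments have spectra in cubes of side $R$ and in shells $\mathcal A_{N_0},\mathcal A_{N_1},\mathcal A_{N_2}$, with $R=\min N_j$. If $R=1$, then \eqref{C:log} follows from \eqref{C:crude}, so let $R\ge2$. We may assume $\Leray\mathbf g=\mathbf g$ and $\Pi_{\pm_j}\psi_j=\psi_j$. Call $\mp_0$ the sign in the definition of $\Lrad$. In the notation of Lemma \ref{H:Lemma1},
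\[
  \Lrad\simeq\int\bigl\langle(\alpha\cdot\widehat{\mathbf g}(\xi_0))\,\widetilde\psi_1(\tau_1,\xi_1),\,
  \widetilde\psi_2(\tau_2,\xi_2)\bigr\rangle\,d\xi_0\,d\tau_1\,d\xi_1,
\]
where $\xi_2=\xi_0+\xi_1$ and $\tau_2=\tau_1-r_0$. The modulations $h_j=\tau_j+r_j$ satisfy $h_1-h_2=r_0+r_1-r_2$. By Lemma \ref{H:Lemma1}, the integrand is bounded by a constant times
\[
  R^{-1/2}\bigl(\abs{h_1}^{1/2}+\abs{h_2}^{1/2}\bigr)\abs{\widehat{\mathbf g}}\,\abs{\widetilde\psi_1}\,\abs{\widetilde\psi_2}.
\]
Define scalar functions $u,v_1,v_2$ by $\widehat u(t)=e^{\mp_0it\abs\xi}\abs{\widehat{\mathbf g}}$ and $\widetilde v_j=\abs{\widetilde\psi_j}$. Return to physical space, and put the factor that carries $\abs{h_j}^{1/2}$ in $L^2$. This gives
\[
  \abs{\Lrad}\lesssim R^{-1/2}\bigl(\norm{uv_2}\,\norm{\psi_1}_{X^{0,1/2}}+\norm{uv_1}\,\norm{\psi_2}_{X^{0,1/2}}\bigr).
\]
By Lemma \ref{H:Lemma2} and the scalar form of \eqref{B:tr},
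\[
  \norm{uv_j}\lesssim(RN_0)^{1/2}\norm{\mathbf g}\,\norm{\psi_j}_{X^{0,b}}
  \sim R^{1/2}\norm{\mathbf g}_{(0)}\norm{\psi_j}_{(0)} .
\]
Hence \eqref{C:log} holds for $\Lrad$, even without the logarithm. The proofs of Theorems \ref{C:Thm2}, \ref{C:Thm1} and \ref{A:Thm1} are now complete.

\section{The electromagnetic field}\label{I}

We finish by proving Theorem \ref{A:Thm2}. Extend $\psi$ to an element of $X^{s,b}$. Uniqueness is clear, since a solution of the source-free Maxwell equations is determined by its data.

The Sobolev product law $\norm{fg}_{H^{s-3/2}}\lesssim\norm f_{H^s}\norm g_{H^s}$, valid for $s>0$, shows that $J^\mu$ is continuous in time with values in $H^{s-3/2}\cap L^1$. By Duhamel's formula, $A_\mu^\ih\in C([-T,T];H^{s-1/2})$.

\subsection{The Lorenz condition}
We first check that $\partial_\mu J^\mu=0$ on $S_T$. Let $\varphi\in C_c^\infty(S_T)$ be real. Multiplication by $\varphi$ is bounded on $L^2$ and on $X^{0,1}=\{\psi\in L^2:\Dirac\psi\in L^2\}$, hence on $X^{0,b}$ by interpolation. Integration by parts gives
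\[
  \int J^\mu\partial_\mu\varphi\,dz=2\im\int\ip{\Dirac\psi}{\varphi\psi}\,dz
\]
for Schwartz spinors. The identity extends by continuity to $X^{0,b}$, with the right side read as a duality pairing.

On $S_T$ our solution satisfies $\Dirac\psi=\lim\mathcal M(\psi^n)$ in $X^{0,-b'}$, where $\psi^n=\Proj_{\{\abs\xi\le n\}}\psi$. Each $\mathcal M(\psi^n)$ is a hermitian matrix times $\psi^n$, so $\ip{\mathcal M(\psi^n)}{\varphi\psi^n}$ is real. Letting $n\to\infty$, we conclude that the right side vanishes.

Consequently $\chi=\partial^\mu A_\mu$ solves $\square\chi=0$. With $\mathbf E,\mathbf B$ defined by \eqref{A:pot}, we have $\partial_t\chi=J^0-\nabla\cdot\mathbf E$. By \eqref{A:con} and \eqref{A:data}, both $\chi$ and $\partial_t\chi$ vanish at $t=0$, so $\chi=0$. Together with $\square A_\mu=-J_\mu$, this shows that $(\mathbf E,\mathbf B)$ solves \eqref{A:Max} with the prescribed data.

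\subsection{Regularity of the fields}
We now have
\[
  \mathbf E=\nabla\Delta^{-1}J^0-\partial_t\Leray\mathbf A,\qquad \mathbf B=\nabla\times\Leray\mathbf A .
\]
The term $\nabla\Delta^{-1}J^0$ is continuous in $H^{s-1/2}$. For $\abs\xi\ge1$ this follows from $J^0\in C_tH^{s-3/2}$. For $\abs\xi<1$ it follows from $J^0\in C_tL^1$, because $\abs\xi^{-1}$ is locally square integrable. By \eqref{C:hom}, the first derivatives of $\Leray\mathbf A^\hm$ are also continuous in $H^{s-1/2}$.

By Duhamel's formula, the first derivatives of $\Leray\mathbf A^\ih$ are obtained by applying multipliers of order zero to $e^{\pm it\abs D}\mathbf V_\pm(t)$, where
\[
  \mathbf V_\pm(t)=\int_0^te^{\mp it'\abs D}\,\Leray\mathbf J(t')\,dt' .
\]
Let $I=[t_1,t_2]\subset[-T,T]$, and let $\mathbf g\in H^{1/2-s}$ have bounded spectrum. Then
\[
  \int\mathbf g\cdot\bigl(\mathbf V_\pm(t_2)-\mathbf V_\pm(t_1)\bigr)\,dx=\Lrad(\mathbf g,\psi,1_I\psi).
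\]
Apply Theorem \ref{C:Thm1} with $(s_1,s_2,s_3)=(-s,s,s)$ to $\psi^n$, and let $n\to\infty$. We have $\norm{\mathbf g}_{(-s)}\lesssim\norm{\mathbf g}_{H^{1/2-s}}$, and \eqref{B:cut} gives $\norm{1_I\psi}_{X^{s,b'}}\lesssim\abs I^\varepsilon\norm\psi_{X^{s,b}}$. By duality,
\[
  \norm{\mathbf V_\pm(t_2)-\mathbf V_\pm(t_1)}_{H^{s-1/2}}\lesssim\abs{t_2-t_1}^\varepsilon\norm\psi_{X^{s,b}}^2 .
\]
Since $\mathbf V_\pm(0)=0$, it follows that $\mathbf V_\pm\in C([-T,T];H^{s-1/2})$. The same is then true of $\mathbf E$ and $\mathbf B$, and Theorem \ref{A:Thm2} is proved. \qed

\end{document}
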